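\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tail}{tail}

\title{Spectral analysis of stochastic networks beyond the leading order.\\ Eigenvalue expansions and entrywise asymptotics of eigenvectors.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the generator of a stochastic network with rates $L_{ij}=a_{ij}e^{-U_{ij}/T}$, without assuming time-reversibility. Cameron and Gan showed that its $k$-th relaxation rate is $A_ke^{-\Delta_k/T}(1+o(1))$ if all optimal W-graphs are unique. Assuming that only two of them are unique, we replace the factor $1+o(1)$ by an explicit convergent series and determine the exact exponent and pre-factor of the first correction. We also find the sign, exponent and pre-factor of every entry of the left and right eigenvectors, including the exponentially small entries, and of every eigencurrent in the time-reversible case. We prove that none of these coefficients vanishes for generic pre-factors. For a network with $n$ states and $m$ arcs, all of them are computed in $O(m\log n)$ operations per eigenpair. The description of the eigenvectors extends to arbitrary exponents $U_{ij}$, with no uniqueness assumption. Finally, we give a finite temperature continuation method for time-irreversible networks, with a checkable convergence condition and entrywise error bounds.
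\end{abstract}

\section{Introduction}
\label{sec:intro}
Atomic clusters, molecular motors and linear reaction systems are often modeled by continuous-time Markov chains with rates
\begin{equation}\label{rates}
L_{ij}=a_{ij}\ep^{U_{ij}},\qquad \ep=e^{-1/T},\quad a_{ij}>0 .
\end{equation}
The eigenvalues $\lambda_k$ of $-L$ are the rates of the relaxation processes in such a network. The eigenvectors tell where these processes take place. At a low temperature $T$ both vary over many orders of magnitude, so one looks for asymptotic formulas that can be evaluated by graph algorithms.

A.~Wentzell \cite{W} expressed the exponential orders $\Delta_k$ of the eigenvalues through optimal W-graphs. M.~Cameron and T.~Gan \cite{CG} added the pre-factors. If all optimal W-graphs are unique, then
\begin{equation}\label{old}
\lambda_k=A_k\ep^{\Delta_k}(1+o(1)),
\end{equation}
and their single-sweep algorithm finds all $A_k$ and $\Delta_k$. A full proof of Eq.~\eqref{old}, and an algorithm for the timescales when uniqueness fails, appeared in \cite{GC}. The size of the error in Eq.~\eqref{old} is not determined there. The eigenvector estimates and the finite temperature continuation in \cite{CG} require time-reversibility, and their extension was left open.

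A.~Bovier, M.~Eckhoff, V.~Gayrard and M.~Klein \cite{BEGK} approximated the right eigenvectors of time-reversible chains by hitting probabilities. In the setting of \cite{CG} these tend to indicator functions. A.~Gorban, O.~Radulescu and A.~Zinovyev \cite{GR,GRZ} treated time-irreversible networks with generic exponents. They obtained monomial approximations to the eigenvalues and the limits $0,\pm1$ for the eigenvector entries, gave accuracy estimates, and discussed corrections. A limit equal to zero, however, reveals neither the sign nor the size of an entry. The emission-absorption cut of \cite{C2,CG} is defined by these signs. The eigencurrents depend on differences of entries which usually have equal limits.

M.~Akian, R.~Bapat and S.~Gaubert \cite{ABG} developed a min-plus perturbation theory for matrices with entries of order $\ep^{U_{ij}}$. They noted that a combinatorial characterization of when it gives the generic asymptotics of all eigenvector entries is lacking. Moreover, a generator is never generic in their sense, because its rows sum to zero. K.~Murota \cite{M90} gave an algorithm for the Puiseux expansions of eigenvalues of polynomial matrices. K.~Usevich and S.~Barthelm\'e \cite{UB} computed the limiting eigenvectors of symmetric matrices. Recursive descriptions of the invariant distribution of a multiscale chain are given in \cite{BL,AGP}.

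We obtain the following improvements for a network with $n$ states and $m$ arcs. Items 1, 3 and 4 assume that the optimal W-graphs with $k$ and $k+1$ sinks are unique.
\begin{enumerate}
\item Eq.~\eqref{old} is the first term of an explicit convergent series. In particular,
\[
\lambda_k=A_k\ep^{\Delta_k}\bigl(1+C_k\ep^{\delta_k}+o(\ep^{\delta_k})\bigr),
\]
where $C_k\ne0$ for generic pre-factors (Theorem \ref{th:val}).
\item For arbitrary exponents and generic pre-factors, the exact order of every eigenvector entry is given by a shortest-path distance. The same holds for the difference of right eigenvector entries along every arc. The coefficients are also determined (Theorems \ref{th:vec} and \ref{th:ties}).
\item The numbers $\delta_k$, $C_k$ and all these leading terms are computed in $O(m\log n)$ operations, which is within a logarithmic factor of the size of the output (Theorem \ref{th:cost}).
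\item An iteration with the same cost per step continues the eigenpair to finite temperatures (Theorem \ref{th:cont}).
\end{enumerate}

Our tools are classical. The coordinates that we use are the tree voltages and cotree currents of circuit theory; see \cite{M00} for the related matroid methods. The exchange graph, the minimal cycle argument and the splitting of weights come from weighted matroid intersection \cite[Ch.~41]{S}. Scaling a matrix by shortest-path distances is the basic device of \cite{ABG}. Our contribution is to show that in these coordinates the cancellations caused by the zero row sums disappear from every leading term, and to derive the results above from this fact.

Section \ref{sec:coord} introduces the coordinates, and Section \ref{sec:cyc} describes the cycles of the exchange graph. Sections \ref{sec:val} and \ref{sec:vec} state the estimates for eigenvalues and eigenvectors. The algorithm is given in Section \ref{sec:alg} and the continuation method in Section \ref{sec:cont}. Section \ref{sec:end} contains concluding remarks. Theorems \ref{th:cyc}--\ref{th:ties} are proved in the Appendix.

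\section{The spectral problem in tree coordinates}
\label{sec:coord}
The network is assumed irreducible, with a set $S$ of $n\ge2$ states. The eigenvalues $0=\lambda_0,\lambda_1,\dots,\lambda_{n-1}$ of $-L$ are numbered by increasing modulus. We write $\phi$ for a right eigenvector and $\psi$ for a left one.

A \emph{W-graph} is a set of arcs with no cycles and at most one arc leaving each state. The states with no outgoing arc are its \emph{sinks}. Let $U(g)$ be the sum of the exponents of the arcs of $g$, and let $a(g)$ and $L(g)$ be the products of their pre-factors and of their rates. Let $W_j$ be the minimum of $U(g)$ over W-graphs with $j$ sinks. The minimizers are called optimal. Set $\Delta_k=W_k-W_{k+1}$ for $1\le k\le n-1$.

\begin{assumption}\label{as}
For the index $k$ under consideration, the optimal W-graphs $g_k^*$ and $g_{k+1}^*$ with $k$ and $k+1$ sinks are unique.
\end{assumption}
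Under this assumption we put $A_k=a(g_k^*)/a(g_{k+1}^*)$ and $\Lambda=A_k\ep^{\Delta_k}$.

\subsection{The general case}
Add a state $\partial$ and an arc $\kappa_i=(i\to\partial)$ for each $i\in S$. We call the old and new arcs \emph{links} and denote their set by $E$. Let $\mathbf 1_i$ be the unit vectors of $\mathbb R^S$, and let $\mathbf 1_\partial=0$. For a link $e=(i\to j)$ and $\lambda\neq0$, define
\[
p_e=\mathbf 1_i,\qquad q_e=\mathbf 1_i-\mathbf 1_j,\qquad
w_e=\begin{cases}L_{ij},&j\in S,\\ -\lambda,&j=\partial.\end{cases}
\]
Then
\[
M:=\sum_{e\in E}w_ep_eq_e^T=-L-\lambda I .
\]
A \emph{basis} is a W-graph together with the links $\kappa_i$ of its sinks. It is a spanning tree of $S\cup\{\partial\}$. The matrix-tree theorem (see, e.g., \cite{CA}) states that, for arbitrary values of the $w_e$,
\begin{equation}\label{mt}
\det M=\sum_{\text{bases }B}w(B),\qquad w(B)=\prod_{e\in B}w_e .
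\end{equation}
The basis of a W-graph $g$ with $j$ sinks has $w(B)=(-\lambda)^jL(g)$.

\subsection{Time-reversible networks}
Suppose that $\pi_iL_{ij}=b_{ij}\ep^{V_{ij}}$ is symmetric in $i,j$, where $\pi_i=b_i\ep^{V_i}$. Such networks are not generic among all networks, so we give them their own representation.

Keep one arbitrarily directed link for each edge $\{i,j\}$, with $w_e=\pi_iL_{ij}$. Put $w_{\kappa_i}=-\lambda\pi_i$, and let $p_e=q_e$ for all links. Now $M=\diag(\pi)(-L-\lambda I)$. The bases are all spanning trees of $S\cup\{\partial\}$, and directing them toward $\partial$ identifies them with W-graphs. Eq.~\eqref{mt} still holds, and every $w(B)$ acquires the same factor $\prod_i\pi_i$. The \emph{eigencurrent} along an edge is $\pi_iL_{ij}(\phi_i-\phi_j)$ \cite{C2}.

The theorems below apply to both representations. The \emph{exponents} and \emph{pre-factors} are $U_{ij}$ and $a_{ij}$ in the general case. They are $V_i,V_{ij}$ and $b_i,b_{ij}$ in the time-reversible case. A statement holds for \emph{generic pre-factors} if, with the exponents fixed, it holds outside the zero set of a nonzero polynomial in the pre-factors.

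\subsection{The exchange graph}
Fix a basis $B$. In what follows, $t$ denotes a link in $B$ and $e$ a link outside $B$. Define an $E\times E$ matrix $J$ by
\[
p_e=\sum_{t\in B}J_{te}\,p_t,\qquad q_e=\sum_{t\in B}J_{et}\,q_t ,
\]
with all other entries zero. Thus $J_{et}=\pm1$ if $t$ lies on the tree path from the tail of $e$ to its head, with the plus sign when $t$ is traversed forward. In the general case, $J_{te}=1$ if $t$ and $e$ have the same tail, and $J_{te}=0$ otherwise. In the time-reversible case, $J$ is symmetric. Put
\[
\omega_t=-1/w_t,\qquad \omega_e=w_e,\qquad K=\diag(\omega)J .
\]
The \emph{exchange graph} $H$ has the links as its nodes, and has a \emph{step} $(u,v)$ whenever $J_{uv}\ne0$. The \emph{weight} of a walk in $H$ is the product of the entries of $K$ along its steps.

\begin{lemma}\label{le:coord}
We have $\det(I-K)=\det M/w(B)$. The solutions of $z=Kz$ are exactly the vectors
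\begin{equation}\label{z}
z_t=q_t^T\phi,\qquad z_e=w_eq_e^T\phi,\qquad\text{where } M\phi=0 .
\end{equation}
In the general case, the solutions of $y=\diag(\omega)J^Ty$ are exactly the vectors
\begin{equation}\label{y}
y_t=\psi_{\tail(t)},\qquad y_e=w_e\psi_{\tail(e)},\qquad\text{where }\psi M=0 .
\end{equation}
\end{lemma}
\begin{proof}
Let $P$ and $Q$ have the columns $p_t$ and $q_t$. Order the states so that each precedes its parent in $B$. This makes both matrices triangular and shows that $\det P\det Q=1$. With $N=E\setminus B$,
\[
M=P\bigl(\diag(w_B)+J_{BN}\diag(w_N)J_{NB}\bigr)Q^T .
\]
Taking a Schur complement in $I-K$ gives the determinant formula.

Given $z$, define $\phi$ by $q_t^T\phi=z_t$. The rows $e$ of $z=Kz$ say that $z_e=w_eq_e^T\phi$. When they hold, $M\phi=\sum_tp_t\bigl(w_tz_t+\sum_eJ_{te}z_e\bigr)$, which vanishes exactly when the rows $t$ hold. Interchanging $p$ and $q$ gives Eq.~\eqref{y}.
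\end{proof}

Since $q_{\kappa_i}^T\phi=\phi_i$, each entry $\phi_i$ is a \emph{single} coordinate of $z$ times a known monomial. So is each difference $\phi_i-\phi_j$ along an arc, and each eigencurrent. The entries $\psi_i$ are coordinates of $y$, or equal $\pi_i\phi_i$ in the time-reversible case. It therefore suffices to find the leading term of every coordinate of $z$ and $y$. We state the results for $z$. Those for $y$ follow by reversing all steps of $H$, which preserves the weights of cycles.

\section{Cycles of the exchange graph}
\label{sec:cyc}
Let $\Delta=\Delta_k$ and write $\lambda=\alpha\ep^\Delta$. Each $w_v$ is then a multiple of a power $\ep^{\beta_v}$, and
\[
\omega_v=c_v\ep^{\ell_v},\qquad \ell_t=-\beta_t,\quad \ell_e=\beta_e .
\]
The coefficient $c_v$ is proportional to $\alpha^{\nu_v}$. Here $\nu_v=1$ for a link $\kappa_i\notin B$, $\nu_v=-1$ for a link $\kappa_i\in B$, and $\nu_v=0$ otherwise.

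The \emph{length} of a walk is the sum of $\ell_u$ over its steps $(u,v)$. Paths and cycles have no repeated nodes. A basis is \emph{optimal} if it minimizes $\sum_{t\in B}\beta_t$. Equivalently, its W-graph minimizes $U(g)+j\Delta$, where $j$ is the number of sinks.

\begin{theorem}\label{th:cyc}
\emph{(Cycles of the exchange graph)}
\begin{enumerate}
\item $\Delta_1\ge\dots\ge\Delta_{n-1}$. Under Assumption \ref{as}, the only optimal bases are those of $g_k^*$ and $g_{k+1}^*$, and the sinks of $g_{k+1}^*$ are those of $g_k^*$ together with one more state $s$.
\item If $B$ is optimal, then $H$ is strongly connected and has no cycle of negative length.
\item Under Assumption \ref{as}, let $B$ be the basis of $g_{k+1}^*$. Then $H$ has exactly one cycle $Z$ of length zero. It contains $\kappa_s$ and no other link $\kappa_i$, and its weight is $\Lambda/\lambda$.
\end{enumerate}
\end{theorem}

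Claim 1 is a local version of facts from \cite{W,CG}. From now on $B$ is optimal. Under Assumption \ref{as} we always take $B$ as in Claim 3 and write $o=\kappa_s$.

For a chosen node $o$, let $d(v)$ be the least length of a walk from $v$ to $o$, so that $d(o)=0$. The \emph{slack} of a step is
\[
r(u,v)=\ell_u+d(v)-d(u)\ge0 .
\]
A step is called \emph{tight} if $r(u,v)=0$, and \emph{slack} otherwise. The length of a closed walk is the sum of its slacks, and every node has a tight path to $o$.

Under Assumption \ref{as}, the only tight cycle is $Z$. Hence the only tight step leaving a node of $Z$ is its step along $Z$, since any other would lie on a second tight cycle. Also, the tight steps other than the one leaving $o$ form an acyclic graph. As $Z$ misses some nodes of $H$, at least one slack step leaves a node of $Z$. We denote the least positive slack in $H$ by $\gamma$.

\section{Asymptotic estimates for eigenvalues}
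\label{sec:val}
We first recall the leading order. Let $\Delta=\Delta_k=\dots=\Delta_l$ be a maximal run of equal exponents, and put
\begin{equation}\label{chi}
\chi(\alpha)=\sum_{j=k}^{l+1}(-\alpha)^{j-k}\sum_{g\text{ optimal with }j\text{ sinks}}a(g).
\end{equation}
By Eq.~\eqref{mt}, the polynomial $\ep^{-W_k-k\Delta}\det(-L-\alpha\ep^\Delta I)$ tends to $(-\alpha)^k\chi(\alpha)$ as $T\to0$. Hence $\lambda_j/\ep^\Delta$ tends to zero for $j<k$ and to infinity for $j>l$. The remaining ratios tend to the roots of $\chi$. Under Assumption \ref{as} we have $l=k$, the only root is $A_k$, and we recover Eq.~\eqref{old}.

A \emph{loop} is a closed walk from $o$ to $o$ that does not visit $o$ in between. It may repeat other nodes. For a loop $\Gamma$, let $\tau_\Gamma$ be its weight at $\lambda=\Lambda$. Let $\nu_\Gamma$ be the sum of $\nu_v$ over its nodes other than $o$, counted with multiplicity.

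\begin{theorem}\label{th:val}
\emph{(Expansion of an eigenvalue)} Let Assumption \ref{as} hold. For all small $T$, the eigenvalue $\lambda_k$ is real and simple, and it is given by the absolutely convergent series
\begin{equation}\label{series}
\frac{\lambda_k}{A_k\ep^{\Delta_k}}
=1+\sum_{j\ge1}\frac1j\sum_{\Gamma_1,\dots,\Gamma_j\ne Z}
\binom{\nu_{\Gamma_1}+\dots+\nu_{\Gamma_j}}{j-1}\tau_{\Gamma_1}\cdots\tau_{\Gamma_j}.
\end{equation}
Let $\delta_k>0$ be the least length of a loop other than $Z$, and let $C_k\ep^{\delta_k}$ be the sum of $\tau_\Gamma$ over the loops of this length. Then
\begin{equation}\label{two}
\lambda_k=A_k\ep^{\Delta_k}\bigl(1+C_k\ep^{\delta_k}+o(\ep^{\delta_k})\bigr).
\end{equation}
We have $C_k\ne0$ for generic pre-factors. If the exponents are linearly independent over $\mathbb Q$, then $C_k\ne0$ for all pre-factors.
\end{theorem}

For time-reversible networks the correction has a closed form.

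\begin{corollary}
Let the network be time-reversible and let Assumption \ref{as} hold. Then $g_k^*$ arises from $g_{k+1}^*$, up to directions, by adding one edge $e^*$. This edge joins the component $S_k$ with sink $s$ to a component with some sink $s'$, and
\begin{equation}\label{rev}
\lambda_k=\frac{w_{e^*}}{\pi_s}\Bigl(1+\sum_e\frac{w_e}{w_{e^*}}
-\sum_{i\in S_k\setminus\{s\}}\frac{\pi_i}{\pi_s}
-\sum_t\frac{w_{e^*}}{w_t}+\frac{\pi_s}{\pi_{s'}}+o(\ep^{\delta_k})\Bigr).
\end{equation}
Here $e$ runs over the other edges with exactly one end in $S_k$, and $t$ over the other edges of the path from $s$ to $s'$ in $g_k^*$. The exponent $\delta_k$ is the least exponent among the ratios inside the parentheses.
\end{corollary}
\begin{proof}
Since $J$ is symmetric, each step lies on a two-step cycle. Summed over the steps of $Z$, the lengths of these cycles give twice the length of $Z$, so all of them vanish. Hence $Z=(o,e^*,o)$, and $\beta_e>\beta_t$ for every other adjacent pair $e,t$.

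A loop $(o,e_1,t_1,\dots,t_{j-1},e_j,o)$ has length $(\beta_{e_1}-\beta_o)+\sum_{i\ge2}(\beta_{e_i}-\beta_{t_{i-1}})$. If $j\ge2$ and $e_1\ne e^*$, it is longer than $(o,e_1,o)$. By symmetry, the same applies to $e_j$. If $j\ge3$ and $e_1=e_j=e^*$, it is longer than $(o,e^*,t_{j-1},e^*,o)$. So the loops of length $\delta_k$ are among those of the forms $(o,e,o)$ and $(o,e^*,t,e^*,o)$. Their weights are the ratios in Eq.~\eqref{rev}, the ratios of the $\pi_i$ coming from $e=\kappa_i$ and $t=\kappa_{s'}$.
\end{proof}

The four terms account for parallel exits, other minima in the basin, barriers in series, and the reverse transition. For the transition between the funnels of LJ$_{75}$, the path reported in \cite{CG} has its highest barrier at $9.107$ and another at $8.724$. Thus $\delta_k\le0.383$ there, while $\Delta_k=7.897$.

\section{Asymptotic estimates for eigenvectors}
\label{sec:vec}
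\begin{theorem}\label{th:vec}
\emph{(Entrywise asymptotics)} Let Assumption \ref{as} hold. Let $\zeta_v\ep^{d(v)}$ be the sum of the weights, at $\lambda=\Lambda$, of the shortest paths from $v$ to $o$. For small $T$, the right eigenvector of $\lambda_k$ can be normalized by $\phi_s=1$, and its coordinates \eqref{z} satisfy
\begin{equation}\label{entry}
z_v=\bigl(\zeta_v+O(\ep^\gamma)\bigr)\ep^{d(v)}\qquad\text{for all }v\in E.
\end{equation}
All $\zeta_v$ are nonzero for generic pre-factors. If the exponents are linearly independent over $\mathbb Q$, they are nonzero for all pre-factors, and their signs do not depend on the pre-factors.
\end{theorem}

In particular, Eq.~\eqref{entry} determines the low temperature emission-absorption cut, that is, the partition of $S$ by the sign of $\phi_i$.

We now drop Assumption \ref{as}. Let $B$ be any optimal basis for $\Delta$. Consider the union of all cycles of length zero, and call its strongly connected components the \emph{critical classes}. For a class $D$, let $K_D$ be the $D\times D$ matrix with entries $c_uJ_{uv}$ on the steps of these cycles and zeros elsewhere. Put $P_D=\det(I-K_D)$. Once a node $o$ is chosen, let $K_0$ be the $E\times E$ matrix with entries $c_uJ_{uv}$ on the tight steps and zeros elsewhere. These objects depend on $\alpha$ but not on $T$.

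\begin{theorem}\label{th:ties}
\emph{(Arbitrary exponents)} Let $\alpha$ be a simple, possibly complex, root of $\chi$. Exactly one critical class $D$ has $P_D(\alpha)=0$. Choose $o\in D$. The kernel of $I-K_0(\alpha)$ is spanned by one vector $\zeta$, and the eigenvector of the eigenvalue $\lambda\sim\alpha\ep^\Delta$ can be normalized so that
\[
z_v=(\zeta_v+o(1))\,\ep^{d(v)}\qquad\text{for all }v\in E .
\]
For any exponents and generic pre-factors, all roots of $\chi$ are simple, and no coordinate of any of the corresponding vectors $\zeta$ vanishes.
\end{theorem}

\section{The shortest-path algorithm}
\label{sec:alg}
\subsection{Building an optimal basis}
\label{sec:build}
Dijkstra's algorithm needs nonnegative lengths. We obtain them, together with $B$, from a minimum spanning tree. For time-reversible networks, the link between optimal W-graphs and minimum spanning trees is due to Cameron \cite{C1}. This subsection uses only standard arguments.

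In the general case, let $V_i$ be the least $U(g)$ over W-graphs whose only sink is $i$, and put $V_v=V_{\tail(v)}+\beta_v$ for each link $v$. In the time-reversible case, use the given $V_i$ and put $V_v=\beta_v$. In both cases $V_{\kappa_i}=V_i+\Delta$, and $\sum_{t\in B}(V_t-\beta_t)$ does not depend on the basis.

To compute the $V_i$, run the Chu--Liu/Edmonds contraction until one vertex remains. When a vertex or contracted set $X$ selects its cheapest outgoing arc, the current cost $\eta_X$ of that arc is subtracted from all arcs leaving $X$. This lowers the cost of every spanning in-tree of the current graph by $\eta_X$, unless $X$ is its root. Contracting a cycle of zero cost leaves the optimal cost unchanged for every root. Hence $V_i=\sum_{X\not\ni i}\eta_X$. The contraction takes $O(m\log n)$ operations \cite{T,GGST}.

By the Markov chain tree theorem, the invariant distribution is proportional to a vector with entries of order $\ep^{V_i}$. The stationary fluxes into and out of a proper subset of $S$ are equal. So the least $V_v$ over the arcs leaving the subset equals the least $V_v$ over the arcs entering it. Therefore Prim's algorithm for the weights $V_v$, started at $\partial$ with directions ignored, can always choose a link pointing toward the current tree. Its output $B$ is both a basis and a minimum spanning tree. Thus $B$ is optimal, and
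\begin{equation}\label{mst}
V_e\ge V_t\qquad\text{whenever }J_{et}\ne0 .
\end{equation}
Define a potential by $f(t)=-V_t$ and $f(e)=\beta_e-V_e$. The reduced length $\ell_u+f(v)-f(u)$ equals $0$ on a step $(t,e)$, and equals $V_e-V_t\ge0$ on a step $(e,t)$.

The same weights give all $\Delta_k$. Run Kruskal's algorithm on $S$. When a link $v$ merges two components, record $V_v-V_i$, where $i$ is the higher of their two lowest states. Now adjoin the links $\kappa_i$, treating $\Delta$ as a free parameter. Apart from finitely many values of $\Delta$, Kruskal's algorithm selects $\kappa_i$ exactly when $i$ is the lowest state of $S$ or its recorded number exceeds $\Delta$. The number of such links is the derivative of the minimum tree weight with respect to $\Delta$. By the previous paragraph, this weight equals $\min_j(W_j+j\Delta)$ plus a constant. Hence the recorded numbers are $\Delta_1,\dots,\Delta_{n-1}$.

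\subsection{A pseudocode}
Let Assumption \ref{as} hold. From here to the end of Section \ref{sec:cont}, the $c_v$ are evaluated at $\alpha=A_k$. For $u\in Z$, let $\theta_u$ be $c_u$ times the product of $c_vJ_{vv'}$ over the steps $(v,v')$ of $Z$ from $o$ to $u$. In particular, $\theta_o=c_o$.

A loop other than $Z$ follows $Z$ until its first slack step. Among the loops that start in a given way, the shortest are those that then take a tight path to $o$. Hence
\begin{equation}\label{dC}
\delta_k=\min\{r(u,v):u\in Z,\ r(u,v)>0\},\qquad
C_k=\sum_{u\in Z,\ r(u,v)=\delta_k}\theta_uJ_{uv}\zeta_v .
\end{equation}

\medskip\noindent
{\bf Algorithm 1.} \emph{Sharp asymptotics of the $k$-th eigenpair.}\\
{\bf Input}: the arcs with their exponents and pre-factors, and the index $k$.\\
{\bf Output}: $\Delta_k$, $A_k$, $\delta_k$, $C_k$, and the leading terms of all coordinates of $z$ and $y$.\\
{\bf 1.} Compute the numbers $V_i$ and $\Delta_1,\dots,\Delta_{n-1}$. Set $\Delta=\Delta_k$.\\
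{\bf 2.} Run Prim's algorithm twice, breaking ties first in favor of the links $\kappa_i$ and then against them. This amounts to slightly lowering and raising $\Delta$, so it gives $g_{k+1}^*$ and $g_k^*$. Read off $B$, $o$ and $A_k$.\\
{\bf 3.} Compute all $d(v)$ by Dijkstra's algorithm with the reduced lengths.\\
{\bf 4.} Set $\zeta_o=1$. Compute $\zeta_u=c_u\sum_{(u,v)\text{ tight}}J_{uv}\zeta_v$ for $u\ne o$, treating each node after its tight successors.\\
{\bf 5.} Follow the tight steps from $o$ to find $Z$ and the $\theta_u$. Evaluate Eq.~\eqref{dC}.\\
{\bf 6.} Repeat {\bf 3} and {\bf 4} with all steps reversed to obtain $y$.

\subsection{An illustrative example}
We take the five-state example of \cite{CG}, with its states $a,\dots,e$ renamed $1,\dots,5$:
\begin{gather*}
U_{12}=1,\quad U_{13}=5,\quad U_{14}=1.8,\quad U_{15}=2,\quad U_{21}=10,\quad U_{23}=3,\quad U_{31}=2,\\
U_{32}=2.6,\quad U_{34}=3.2,\quad U_{41}=0.5,\quad U_{43}=1.5,\quad U_{45}=3,\quad U_{51}=7,\quad U_{54}=6 .
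\end{gather*}
Write $ij$ for the link $(i\to j)$. For $k=1$ we have $\Delta_1=4$, $A_1=a_{23}a_{15}/a_{12}$, $B=\{12,31,41,\kappa_2,\kappa_5\}$ and $o=\kappa_2$. The zero cycle is $Z=(o,23,12,15,o)$.

The shortest paths to $o$ from the other links of $B$ are
\[
(12,15,o),\qquad(31,32,12,15,o),\qquad(41,45,o),\qquad(\kappa_5,54,o).
\]
Their lengths are $1$, $1.6$, $2.5$ and $2$. With $\phi_2=1$, their weights give
\begin{align*}
\phi_1-\phi_2&\sim-\frac{a_{15}}{a_{12}}\,\ep,&
\phi_3-\phi_1&\sim\frac{a_{32}a_{15}}{a_{31}a_{12}}\,\ep^{1.6},\\
\phi_4-\phi_1&\sim-\frac{a_{45}}{a_{41}}\,\ep^{2.5},&
\phi_5&\sim-\frac{a_{54}}{A_1}\,\ep^{2}.
\end{align*}
The indicator function of $\{1,2,3,4\}$ gives zero for all four quantities.

The slack steps leaving the nodes of $Z$ have slacks $0.6$, $1$, $2$, $2$, $2.3$, $4.6$ and $7$. The smallest belongs to $(23,31)$ and produces the loop $(o,23,31,32,12,15,o)$. Thus
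\[
\lambda_1=\frac{a_{23}a_{15}}{a_{12}}\,\ep^4\Bigl(1-\frac{a_{32}}{a_{31}}\,\ep^{0.6}+o(\ep^{0.6})\Bigr).
\]

\subsection{Implementation and cost}
\label{sec:cost}
We count arithmetic operations and comparisons on real numbers. The graph $H$ may have of the order of $mn$ steps, so it is not built explicitly.

\begin{theorem}\label{th:cost}
Algorithm 1 takes $O(m\log n)$ operations. Without Assumption \ref{as}, the critical classes for a given $\Delta$, and the distances $d(v)$ for any one class, are found within the same bound.
\end{theorem}
\begin{proof}
Statements {\bf 1} and {\bf 2} are covered by Section \ref{sec:build}. Direct $B$ toward $\partial$ and decompose it into heavy paths \cite{ST}, so that every path to the root meets $O(\log n)$ of them. On each heavy path, take as \emph{blocks} the segments starting at its top and the segments obtained by repeated halving. There are $O(n)$ blocks. Each block with more than one link is a disjoint union of two smaller blocks. Every tree path is a disjoint union of $O(\log n)$ blocks, each traversed in one direction, because it meets all heavy paths but at most one in a top segment.

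Identify one-link blocks with the nodes $t$. Make every other block an auxiliary node of length $0$ and coefficient $1$, with steps to its two parts. Replace the steps leaving $e$ by signed steps to the blocks of its tree path. Give each auxiliary node the potential $-\max V_t$, the maximum being taken over its block. By Eq.~\eqref{mst}, all reduced lengths are nonnegative. In the time-reversible case, represent the steps $(t,e)$ by a reversed copy of this structure, with potential $0$ at its auxiliary nodes.

The resulting graph has $O(m)$ nodes and $O(m\log n)$ steps. Each step of $H$ corresponds to exactly one path whose interior nodes are auxiliary. Dijkstra's algorithm with Fibonacci heaps \cite{FT} therefore costs $O(m\log n)$. The critical classes are read from the strongly connected components formed by the steps of zero reduced length.

A step of $H$ is tight exactly when its whole path is tight, so {\bf 4} takes one pass. For {\bf 5}, consider the paths from an auxiliary node to the first node $v\in E$. Store their least total slack, and the signed sum of $\zeta_v$ over the paths attaining it. Store the same two numbers for the paths of positive total slack. The data at a node follow from the data at its successors, so one more pass suffices.
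\end{proof}

\section{Finite temperature analysis}
\label{sec:cont}
This section uses only Assumption \ref{as}, Lemma \ref{le:coord}, Theorem \ref{th:cyc} and the leading order recalled in Section \ref{sec:val}.

\subsection{Continuation strategy}
Put $\lambda=x\Lambda$ and $z_v=\xi_v\ep^{d(v)}$. The equation $z=Kz$ becomes
\begin{equation}\label{scaled}
\xi_u=c_ux^{\nu_u}\sum_vJ_{uv}\ep^{r(u,v)}\xi_v .
\end{equation}
The temperature enters only through factors $\ep^{r(u,v)}\le1$. A \emph{sweep} maps $\xi$ to the pair $(x',\xi')$ defined by
\begin{gather}
\xi'_o=1,\qquad x'=c_oF_o,\qquad \xi'_u=c_u(x')^{\nu_u}F_u\quad(u\ne o),\label{sweep}\\
F_u=\sum_{(u,v)\text{ tight}}J_{uv}\xi'_v+\sum_{(u,v)\text{ slack}}J_{uv}\ep^{r(u,v)}\xi_v .\notag
\end{gather}
These formulas are explicit. First go backward along $Z$, where $\nu_u=0$ for $u\ne o$, and obtain $x'$. Then treat each remaining node after its tight successors. With the blocks of Section \ref{sec:cost}, a sweep costs $O(m\log n)$: at each auxiliary node one keeps separate partial sums over all, tight and slack continuations.

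The weight of $Z$ at $\lambda=\Lambda$ is $1$, so substitution along $Z$ gives
\begin{equation}\label{unroll}
x'=1+\sum_{u\in Z}\theta_u\sum_{(u,v)\text{ slack}}J_{uv}\ep^{r(u,v)}\xi_v .
\end{equation}

\subsection{Initial approximation and verification}
Start from $\xi^{(0)}=0$, and let $(x^{(N)},\xi^{(N)})$ be the result of $N$ sweeps. The first sweep gives $x^{(1)}=1$ and $\xi^{(1)}=\zeta$. Put $\bar c_o=|c_o|$, and $\bar c_u=2^{|\nu_u|}|c_u|$ for $u\ne o$.

\begin{theorem}\label{th:cont}
\emph{(Continuation)} Suppose that $\ep_0\in(0,1)$ and positive numbers $h_v$ with $h_o=1$ satisfy
\begin{equation}\label{cert}
\bar c_u\sum_{v:\,J_{uv}\ne0}\ep_0^{\,r(u,v)}h_v\le
\begin{cases}h_u,&u\ne o,\\ 3/2,&u=o.\end{cases}
\end{equation}
Let $\ep<\ep_0$ and $\rho=(\ep/\ep_0)^\gamma$. Then the sweeps converge to a real solution $(x,\xi)$ of Eq.~\eqref{scaled}, with $|x-1|\le1/2$ and $|\xi_v|\le h_v$. For $N\ge1$,
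\begin{equation}\label{err}
|x^{(N)}-x|\le\rho^N,\qquad|\xi_v^{(N)}-\xi_v|\le2h_v\rho^N .
\end{equation}
The eigenvalue $x\Lambda$ is continuous in $\ep\in(0,\ep_0)$ and equals $\lambda_k$ for small $\ep$. Numbers $\ep_0$ and $h_v$ satisfying Eq.~\eqref{cert} always exist.
\end{theorem}
\begin{proof}
Multiply the slack sum in every $F_u$ by a complex parameter $\sigma$ with $|\sigma|\le1/\rho$. On a slack step, $|\sigma|\ep^{r(u,v)}\le\ep_0^{\,r(u,v)}$. Substituting the inequalities \eqref{cert} into one another along $Z$ gives
\[
1+\sum_{u\in Z}|\theta_u|\sum_{(u,v)\text{ slack}}\ep_0^{\,r(u,v)}h_v\le\frac32 .
\]
Suppose that $|\xi_v|\le h_v$ for all $v$. Then Eq.~\eqref{unroll} gives $|x'-1|\le1/2$, so $|x'|^{\pm1}\le2$. By Eq.~\eqref{cert} and induction in the order of the sweep, $|\xi'_v|\le h_v$. Thus all iterates are analytic in $\sigma$ and obey these bounds.

The previous iterate enters a sweep only through terms containing the factor $\sigma$. By induction, the iterates with numbers $N$ and $N'>N$ differ by $O(\sigma^N)$ as $\sigma\to0$. By the Schwarz lemma, their difference at $\sigma=1$ is at most $\rho^N$ in $x$ and at most $2h_v\rho^N$ in $\xi_v$. This proves convergence and Eq.~\eqref{err}.

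The limit is a fixed point of Eq.~\eqref{sweep}. As $\nu_o=-1$, it solves Eq.~\eqref{scaled} with $\xi_o=1$, so $x\Lambda$ is an eigenvalue by Lemma \ref{le:coord}. The convergence is locally uniform in $\ep$, which gives continuity. For small $\ep$, the only eigenvalue with $|\lambda/\Lambda-1|\le1/2$ is $\lambda_k$.

Finally, choose $\eta>0$ with $(1+\eta)^{|Z|}<3/2$. Define $h_u=(1+\eta)\bar c_u\sum_{(u,v)\text{ tight}}h_v$ recursively for $u\ne o$. Without the slack terms, all inequalities \eqref{cert} are strict. Hence they hold for small $\ep_0$.
\end{proof}

\section{Concluding remarks}
\label{sec:end}
In the exchange graph of an optimal W-graph, the shortest loop gives the eigenvalue estimate of \cite{CG}. The next shortest loops give its error, and all loops together give the eigenvalue exactly. Shortest paths give every eigenvector entry. This provides, for time-irreversible networks, both the eigenvector estimates and the continuation method asked for in \cite{CG}.

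The results have limits. The constants in the error terms depend on the network. Condition \eqref{cert} is only sufficient, and it forces a low temperature when some slacks are small. We do not claim that it covers the temperature range studied for LJ$_{75}$, and we report no numerical experiments. If a symmetry constrains the pre-factors, some of the coefficients $C_k$ and $\zeta_v$ may vanish, and the corresponding formulas are then upper bounds. The exact second term of an eigenvalue without Assumption \ref{as} remains open.

\renewcommand{\theequation}{A-\arabic{equation}}
\setcounter{equation}{0}
\section*{APPENDIX}

\noindent{\bf Proof of Theorem \ref{th:cyc}.}

\emph{Claim 1.} We use the exchange from the proof of the nested properties in \cite{CG}. Let $g$ and $g'$ be W-graphs with $i<i'$ sinks. Some component $Y$ of $g'$ contains no sink of $g$. Exchange the arcs with tails in $Y$ between $g$ and $g'$. No cycle appears, since no arc of $g'$ enters or leaves $Y$. We obtain W-graphs with $i+1$ and $i'-1$ sinks and the same total exponent. The first has the sinks of $g$ and one sink in $Y$. The second has no sink in $Y$.

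Taking optimal graphs with $(i,i')=(j-1,j+1)$ gives $W_{j-1}+W_{j+1}\ge2W_j$, that is, $\Delta_{j-1}\ge\Delta_j$. The two new graphs differ, so the inequality is strict if the optimal W-graph with $j$ sinks is unique. Under Assumption \ref{as}, $W_j+j\Delta_k$ is therefore minimal only at $j=k$ and $j=k+1$. Taking $(i,i')=(k,k+1)$, both new graphs must be optimal. The first is then $g_{k+1}^*$, which proves the statement about sinks.

\smallskip
\emph{Connectivity.} Let $t_i$ be the first link on the tree path from $i$ to $\partial$. In the general case, take an arc $e=(i\to j)$ of the network. If $j$ lies on the tree path from $i$ to $\partial$, then $(t_i,\kappa_i,t_j)$ is a walk in $H$. Otherwise $e\notin B$, and $(t_i,e,t_j)$ is a walk. By irreducibility, all links of $B$ communicate.

In the time-reversible case, $H$ is symmetric. For a non-sink $i$, the node $\kappa_i$ is adjacent to $t_i$ and to the $\kappa$-link of the sink of $i$. An edge between two components of the W-graph is adjacent to the $\kappa$-links of both sinks. Again all links of $B$ communicate. In both cases every link outside $B$ has a step from $B$ and a step to $B$, so $H$ is strongly connected.

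\smallskip
\emph{Cycles and bases.} A \emph{cover} of $X\subset E$ is a family of disjoint cycles of $H$ whose nodes make up $X$. Expand $\det(I-K)$ into cycles, and compare monomials in the independent variables $w_v$ using Lemma \ref{le:coord} and Eq.~\eqref{mt}. With $\triangle$ denoting symmetric difference,
\begin{equation}\label{cover}
\sum_{\text{covers of }X}\ \prod_{\text{cycles}}(-\text{weight})=
\begin{cases}w(B\triangle X)/w(B),&\text{if $B\triangle X$ is a basis},\\0,&\text{otherwise.}\end{cases}
\end{equation}
Write $\ell(X)=\sum_{v\in X}\ell_v$. This is the exponent of $w(B\triangle X)/w(B)$. We need the following standard fact (cf.\ \cite[Ch.~41]{S}).

\begin{quote}
$(*)$ Let $\ell'$ be arbitrary real lengths of the nodes. If some cycle has nonpositive $\ell'$-length, then some such cycle is the only cover of its node set $X$. By Eq.~\eqref{cover}, $B\triangle X$ is then a basis.
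\end{quote}

To prove it, take such a cycle with the fewest nodes, and suppose that $X$ has a second cover. Together the two covers form a multigraph with all in- and out-degrees equal to $2$ and total length $2\ell'(X)$. Some step of the second cover is not on the first cycle. With a part of the first cycle, it forms a cycle with fewer than $|X|$ nodes. Remove this cycle and decompose the rest into cycles. At most one of them visits all of $X$, and it has length $\ell'(X)$. So the cycles with fewer than $|X|$ nodes, including the removed one, have total length $\ell'(X)$ or $2\ell'(X)$. One of them has nonpositive length, a contradiction.

\smallskip
\emph{Claim 2.} If there is a negative cycle, apply $(*)$ to $\ell'_v=\ell_v+\eta$ with a small $\eta>0$. We get a basis $B\triangle X$ with $\ell(X)<0$, contrary to the optimality of $B$.

\smallskip
\emph{Claim 3.} Let $B'$ be the basis of $g_k^*$, and let $X_0=B\triangle B'$. By Eq.~\eqref{cover}, $X_0$ has a cover. Since $\ell(X_0)=0$, there is a cycle of length zero. By $(*)$ and Claim 1, $X_0$ has exactly one cover, and it is a single cycle $Z$. By Eq.~\eqref{cover} its weight is $-w(B')/w(B)=\Lambda/\lambda$. By Claim 1, the only $\kappa$-link in $X_0$ is $\kappa_s$.

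Any other zero cycle would have a node set $X'\ne X_0$. The indicator vectors of $X'$ and $X_0$ are linearly independent, so there are lengths $\ell'$ arbitrarily close to $\ell$ with $\ell'(X')\le0<\ell'(X_0)$. Then $(*)$ gives a basis $B\triangle X$ with $X\ne\emptyset$, $X\neq X_0$ and $\ell'(X)\le0$. If $\ell'$ is close enough to $\ell$, this implies $\ell(X)\le0$. We have found a third optimal basis, contrary to Claim 1. \qed

\bigskip
\noindent{\bf Proof of the expansions in Theorems \ref{th:val} and \ref{th:vec}.}

Take $\ep_0$ and $h$ from Theorem \ref{th:cont}. The eigenvalue $\lambda_k=x\Lambda$ is real, and it is simple because $A_k$ is a simple root of $\chi$. Eq.~\eqref{err} with $N=1$ is Eq.~\eqref{entry}. Inserting $\xi_v=\zeta_v+O(\ep^\gamma)$ into Eq.~\eqref{unroll} at the fixed point, and using Eq.~\eqref{dC}, gives Eq.~\eqref{two}.

For the series, call $\prod\bar c_u\ep_0^{\,r(u,v)}$, taken over the steps of a walk, the \emph{majorant} of that walk. Substitute Eq.~\eqref{cert} into itself repeatedly, starting at $o$ and stopping each walk when it returns to $o$. After $N$ steps, the majorants of the completed loops, together with the majorants of the unfinished walks multiplied by $h$ at their endpoints, sum to at most $3/2$. The loop $Z$ contributes $1$.

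Make the same substitutions from Eq.~\eqref{scaled} in $x=c_o\sum_vJ_{ov}\ep^{r(o,v)}\xi_v$. Each term is bounded by the corresponding term above times one factor $\rho$ per slack step. A walk avoiding $o$ has a slack step among any $|E|$ consecutive steps. So the contribution of the unfinished walks tends to zero as $N\to\infty$. Every loop other than $Z$ has a slack step, and therefore
\begin{equation}\label{R}
x=1+R(x),\qquad R(x)=\sum_{\Gamma\ne Z}\tau_\Gamma x^{\nu_\Gamma},\qquad
\sum_{\Gamma\ne Z}|\tau_\Gamma|2^{|\nu_\Gamma|}\le\frac\rho2 .
\end{equation}
The function $R$ is analytic in the disc $|x-1|<1/2$, and $|R|\le\rho/2$ on its closure. In particular, our fixed point satisfies $|x-1|\le\rho/2$. On a circle about $1$ with radius between $\rho/2$ and $1/2$ we have $|R(x)|<|x-1|$. Under this condition, Lagrange's theorem \cite[\S7.32]{WW} states that $x=1+R(x)$ has exactly one root inside the circle, namely
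\[
1+\sum_{j\ge1}\frac1{j!}\,\frac{d^{j-1}}{dx^{j-1}}R(x)^j\Big|_{x=1}.
\]
Termwise differentiation gives Eq.~\eqref{series}. For any integer $\nu$, $\bigl|\binom{\nu}{j-1}\bigr|\le2^{|\nu|+j-1}$. So by Eq.~\eqref{R}, the absolute values of the terms with a given $j$ sum to at most $\rho^j$. \qed

\bigskip
\noindent{\bf Proof of the expansion in Theorem \ref{th:ties}.}

For any choice of $o$, conjugation by $\diag(\ep^{d(v)})$ turns $K$ into the matrix $\hat K$ with entries $c_uJ_{uv}\ep^{r(u,v)}$. This matrix tends to $K_0$. By Lemma \ref{le:coord} and Eq.~\eqref{mt}, $\det(I-K_0(\alpha))$ equals $\chi(\alpha)$ times a nonzero constant and a power of $\alpha$. The tight cycles are exactly the zero cycles, so this determinant also equals $\prod_DP_D(\alpha)$. A simple root therefore belongs to exactly one factor.

At a simple root the derivative of the determinant is nonzero. Hence the adjugate of $I-K_0(\alpha)$ has a nonzero column $\zeta$, and this column spans the kernel. The same column of the adjugate of $I-\hat K$, evaluated at the exact eigenvalue, is a null vector of $I-\hat K$ and tends to $\zeta$. \qed

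\bigskip
\noindent{\bf Proof of the genericness statements in Theorems \ref{th:val}--\ref{th:ties}.}

The exponents are fixed, and there are finitely many choices of $\Delta$, $B$ and $o$. It suffices to treat one choice.

\smallskip
\emph{1. The roots are simple.} The polynomial $\chi$ has degree at most one in each pre-factor, after multiplication by $\prod_ib_i$ in the time-reversible case. A repeated irreducible factor would thus depend on $\alpha$ alone. Then some $\alpha$ would be a root for all pre-factors. This is impossible, because $\chi(0)\ne0$ and distinct W-graphs contribute distinct monomials. So the discriminant of $\chi$ in $\alpha$ does not vanish identically.

\smallskip
\emph{2. The coefficients $c_v$ may be treated as independent variables.} In the general case, multiply all $w_v$ with tail $i$ by a new variable $\mu_i\ne0$. This conjugates $K$ and $K_0$ by the diagonal matrix with entries $1$ at $t\in B$ and $\mu_{\tail(e)}$ at $e\notin B$. The corresponding matrices for the reversed graph also undergo a diagonal conjugation.

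Consider a property of $c\in(\mathbb C\setminus\{0\})^E$ that is invariant under this operation, and that fails only within an algebraic set of codimension at least $2$. We claim that, for generic pre-factors, it holds at every $\alpha\ne0$.

Indeed, the map $(a,\mu,\alpha)\mapsto(c,\alpha)$ is an isomorphism between the sets where all coordinates are nonzero. So the failing triples lie in a set of codimension at least $2$. Failure does not depend on $\mu$, so the same is true of the failing pairs $(a,\alpha)$. Forgetting $\alpha$ leaves a subset of a proper algebraic set of pre-factors. In the time-reversible case, $(b,\alpha)\mapsto(c,\alpha)$ is already an isomorphism and no $\mu$ is needed.

\smallskip
\emph{3. Sums over paths do not cancel.} Fix a subgraph of $H$ containing a path from $v$ to $u$. Consider the sum of $\prod c_{v'}J_{v'v''}$ over all its paths from $v$ to $u$, the product being taken over the steps. A path with the fewest steps is determined by its set of nodes, because these nodes are ordered by the number of steps needed to reach $u$. Hence its monomial occurs only once, and the sum is a nonzero polynomial in $c$.

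\smallskip
\emph{4. The coordinates $\zeta_v$.} Let $o\in D$. For $u\in D$ and $v\in E$, let $N_{vu}(c)$ be the $(v,u)$ entry of the adjugate of $I-K_0$. It does not contain $c_u$, since $c_u$ occurs only in row $u$. The cycle expansion of a cofactor gives
\[
N_{vu}=\sum_{\text{tight paths $\mathcal P$ from $v$ to $u$}}\Bigl(\prod_{(v',v'')\in\mathcal P}c_{v'}J_{v'v''}\Bigr)\det\bigl((I-K_0)_{E\setminus\mathcal P}\bigr),
\]
where the last factor is the principal minor on the nodes outside $\mathcal P$. Such paths exist, because $v$ has a tight path to $o$ and $o$ has one to $u$. Each minor has constant term $1$. So the terms of lowest degree come from the paths with the fewest steps, and $N_{vu}\ne0$ by Step 3.

Let $\Pi$ be an irreducible factor of $P_D(c)$. It contains some variable $c_u$ with $u\in D$. Hence it does not divide the nonzero polynomial $\prod_vN_{vu}$, and their common zeros have codimension at least $2$. At every other zero of $\Pi$, column $u$ of the adjugate is a null vector of $I-K_0$ with no zero coordinate.

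Step 2 now applies to the property ``if $P_D=0$, then $I-K_0$ has a null vector with no zero coordinate''. With Step 1, this completes Theorem \ref{th:ties}. The vector $\zeta$ of Theorem \ref{th:vec} is a nonzero null vector of $I-K_0(A_k)$, so it is covered as well.

\smallskip
\emph{5. The coefficient $C_k$.} Let $G(c)$ be the sum of $\prod c_uJ_{uv}$ over the loops of length $\delta_k$. We first show that $G$ is a nonzero polynomial.

Suppose that one of these loops visits a node $v\notin Z$. Every loop through $v$ has length at least $\delta_k$, and every cycle avoiding $o$ has positive length. So the loops of length $\delta_k$ through $v$ are exactly the concatenations of a shortest path from $o$ to $v$ with a shortest path from $v$ to $o$. The shortest paths to a node are the paths in the subgraph of steps that are tight for the distances to that node. By Step 3, the part of $G$ containing $c_v$ is a product of two nonzero polynomials.

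Otherwise, each of these loops consists of steps of $Z$ and one chord of $Z$. A forward chord omits an interval of $Z$, and a backward chord repeats one. Different chords therefore give different monomials, and again $G\ne0$.

Now $G$ is $c_o$ times a polynomial not containing $c_o$. Every irreducible factor of $P_Z=1\pm\prod_{v\in Z}c_v$ contains $c_o$ and has a nonzero constant term. Hence $G$ and $P_Z$ are coprime. Step 2 applies to the property ``if $P_Z=0$, then $G\ne0$''. At $\alpha=A_k$ we have $P_Z=0$ and $G=C_k$, so $C_k\ne0$ for generic pre-factors.

\smallskip
\emph{6. Rationally independent exponents.} At $\lambda=\Lambda$, the weight of a walk is, up to sign, a Laurent monomial in the $L_{ij}$. In the time-reversible case it is such a monomial in the $\pi_i$ and $\pi_iL_{ij}$. If the exponents are linearly independent over $\mathbb Q$, walks of equal length have the same monomial. Then $C_k$ and each $\zeta_v$ are integer multiples of a monomial in the pre-factors. By Steps 4 and 5 these integers are nonzero. So the coefficients never vanish, and their signs are constant. \qed

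\begin{thebibliography}{99}
\bibitem{ABG} M. Akian, R. Bapat, S. Gaubert, Min-plus methods in eigenvalue perturbation theory and generalised Lidskii--Vishik--Ljusternik theorem, arXiv:math/0402090.
\bibitem{AGP} D. Alberici, D. Gabrielli, G. Pallotta, The invariant measure of multiscale Markov chains via fast arborescence factorization, arXiv:2606.31596.
\bibitem{BL} V. Betz, S. Le Roux, Multi-scale metastable dynamics and the asymptotic stationary distribution of perturbed Markov chains, arXiv:1412.6979.
\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard, M. Klein, Metastability and low lying spectra in reversible Markov chains, Commun. Math. Phys. 228 (2002), 219--255.
\bibitem{C1} M. Cameron, Computing the asymptotic spectrum for networks representing energy landscapes using the minimal spanning tree, arXiv:1402.2869.
\bibitem{C2} M. Cameron, Metastability, spectra, and eigencurrents of the Lennard-Jones-38 network, arXiv:1408.5630.
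\bibitem{CG} M. Cameron, T. Gan, Spectral analysis and clustering of large stochastic networks. Application to the Lennard-Jones-75 cluster, arXiv:1511.05269.
\bibitem{CA} P. Chebotarev, R. Agaev, Forest matrices around the Laplacian matrix, arXiv:math/0508178.
\bibitem{FT} M. Fredman, R. Tarjan, Fibonacci heaps and their uses in improved network optimization algorithms, J. ACM 34 (1987), 596--615.
\bibitem{GGST} H. Gabow, Z. Galil, T. Spencer, R. Tarjan, Efficient algorithms for finding minimum spanning trees in undirected and directed graphs, Combinatorica 6 (1986), 109--122.
\bibitem{GC} T. Gan, M. Cameron, A graph-algorithmic approach for the study of metastability in Markov chains, arXiv:1607.00078.
\bibitem{GR} A. Gorban, O. Radulescu, Dynamic and static limitation in multiscale reaction networks, revisited, arXiv:physics/0703278.
\bibitem{GRZ} A. Gorban, O. Radulescu, A. Zinovyev, Asymptotology of chemical reaction networks, Chem. Eng. Sci. 65 (2010), 2310--2324.
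\bibitem{M90} K. Murota, Computing Puiseux-series solutions to determinantal equations via combinatorial relaxation, SIAM J. Comput. 19 (1990), 1132--1161.
\bibitem{M00} K. Murota, \emph{Matrices and Matroids for Systems Analysis}, Springer, 2000.
\bibitem{S} A. Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\bibitem{ST} D. Sleator, R. Tarjan, A data structure for dynamic trees, J. Comput. System Sci. 26 (1983), 362--391.
\bibitem{T} R. Tarjan, Finding optimum branchings, Networks 7 (1977), 25--35.
\bibitem{UB} K. Usevich, S. Barthelm\'e, Computing asymptotic eigenvectors and eigenvalues of perturbed symmetric matrices, arXiv:2407.17047.
\bibitem{W} A. D. Wentzell, On the asymptotics of eigenvalues of matrices with elements of order $\exp\{-V_{ij}/(2\varepsilon^2)\}$, Soviet Math. Dokl. 13 (1972), 65--68.
\bibitem{WW} E. T. Whittaker, G. N. Watson, \emph{A Course of Modern Analysis}, 4th ed., Cambridge University Press, 1927.
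\end{thebibliography}

\end{document}
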